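\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title{The volume of the Wiener sausage among Poissonian obstacles:\\ a short proof without confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fukushima proved a law of large numbers, and in a special case a large deviation principle, for the volume of the Wiener sausage of Brownian motion conditioned to survive among Poissonian obstacles. His proof rests on the method of enlargement of obstacles and on the confinement theorem. We give a short proof of the full result that uses neither, and does not assume the Donsker--Varadhan asymptotics. The main step is a comparison, valid in every environment: a Brownian motion that receives a small reward for each occupied unit cell it approaches still does no better than one moving in a weak soft potential. The proof also gives exponential concentration and a local large deviation principle for all obstacle shapes.
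\end{abstract}

\section{Introduction}

\subsection{The model and the theorem}

Let $Z$ be Brownian motion in $\R^d$, $d\ge1$, with laws $P_x$ and transition density $p_s(x,y)$. A compact set is \emph{nonpolar} if, from some starting point, $Z$ hits it at a positive time with positive probability. A \emph{hard shape} is a nonpolar compact set $K$. A \emph{soft shape} is a bounded, measurable, compactly supported function $V\ge0$ with $\int V>0$. (A function that vanishes almost everywhere has no effect on $Z$.) A trap with centre $y$ gives the path the weight
\[
 1\{Z_s\notin y+K\text{ for all }s\le t\}
 \qquad\text{or}\qquad
 \exp\Big(-\int_0^tV(Z_s-y)\,ds\Big).
\]
Let $\Phi_t$ be the product of these weights over all traps. It is a nonincreasing multiplicative functional with values in $[0,1]$, and deleting traps can only increase it.

A \emph{trap model} consists of finitely many independent homogeneous Poisson processes of centres, each with its own shape. We write $\rho>0$ for their total intensity and $\E$ for the expectation over the traps. The annealed survival probability and the annealed measure are
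\[
 S_t=\E E_0[\Phi_t],\qquad Q_t(\,\cdot\,)=S_t^{-1}\,\E E_0[\Phi_t;\,\cdot\,].
\]
The measure $Q_t^{\mu,\nu}$ of \cite{F} is the case of one soft family of intensity $\mu\ge0$ and one hard family of intensity $\nu\ge0$, with $\rho=\mu+\nu$.

Let $\omega_d$ be the volume of the unit ball and $\lambda_d$ its principal Dirichlet eigenvalue for $-\frac12\Delta$. A ball of volume $x$ has principal eigenvalue $\Lambda(x)=\lambda_d(\omega_d/x)^{2/d}$. For $\beta>0$ put
\[
 c(\beta)=\min_{x>0}\{\beta x+\Lambda(x)\}=c(1)\beta^{2/(d+2)}.
\]
The unique minimiser is $v(\beta)=\omega_d\big(2\lambda_d/(d\beta\omega_d)\big)^{d/(d+2)}$, written $\omega_dR_0(d,\beta)^d$ in \cite{F}. The map $v$ is a decreasing bijection of $(0,\infty)$. Finally, set
\[
 T=t^{d/(d+2)},\qquad W_t^C=\bigcup_{s\le t}(Z_s+C),\qquad
 Y_t=\frac{|W_t^C|}{T},\qquad I(x)=\rho x+\Lambda(x)-c(\rho).
\]
Note that $t\Lambda(xT)=T\Lambda(x)$. All asymptotics are as $t\to\infty$.

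\begin{theorem}\label{thm}
For every trap model and every nonpolar compact set $C$, the following hold.
\begin{enumerate}
\item[(a)] For every $\eps>0$, $\ \limsup T^{-1}\log Q_t(|Y_t-v(\rho)|>\eps)<0$. In particular, $Y_t\to v(\rho)$ in $Q_t$-probability.
\item[(b)] There is $x_*\in(v(\rho),\infty]$ such that for every Borel set $\Gamma\subset(0,x_*)$,
\[
 -\inf_{\Gamma^\circ}I\le\liminf\frac{\log Q_t(Y_t\in\Gamma)}{T}
 \le\limsup\frac{\log Q_t(Y_t\in\Gamma)}{T}\le-\inf_{\overline\Gamma}I .
\]
The lower bound holds for every Borel $\Gamma\subset(0,\infty)$. If all traps are hard with shape $K$, and $C\subset-K$, then one can take $x_*=\infty$.
\item[(c)] For every $\eta>0$, $\ \limsup Q_t[e^{\eta Y_t}]<\infty$. Hence $Q_t[|Y_t-v(\rho)|^p]\to0$ for every $p>0$.
\end{enumerate}
\end{theorem}

\subsection{Previous results and what is new}

Donsker and Varadhan \cite{DV} proved $\log S_t\sim-c(\rho)T$ for balls and for soft shapes. Sznitman extended this to nonpolar shapes by his method of enlargement of obstacles; see \cite{S98}. Sznitman \cite{S91} for $d=2$ and Povel \cite{P} for $d\ge3$ proved that under $Q_t$ the path is confined to a ball of volume $(v(\rho)+o(1))T$.

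Fukushima's theorem \cite[Theorem 2]{F} consists of the convergence in probability in (a) and the case $C\subset-K$ of (b), for $d\ge2$. He also proved (c) with $Y_t^{1/d}$ in place of $Y_t$ in the exponent. For hard traps with $C\subset-K$, the law of large numbers follows from the asymptotics of $S_t$ by Chebyshev's inequality. The same is true for the range of a random walk among Bernoulli obstacles \cite[Section 3.1]{DFSX1}.

The difficult part is the upper tail of $Y_t$ for soft traps or large $C$, because survival then does not force the sausage to be free of centres. In \cite{F} it is deduced from confinement. That route needs enlargement of obstacles, a quantitative Faber--Krahn inequality, and estimates on excursions from the ball. Later work on the lattice model \cite{BC,DFSX1,DFSX2} gives other approaches to the shape of the range, again through quantitative Faber--Krahn inequalities. I know of no earlier proof of the general upper tail that avoids confinement.

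The contribution of this paper is such a proof, from textbook facts only. It has three steps.
\begin{enumerate}
\item Lemma~\ref{comp} replaces arbitrary traps by a weak potential on the occupied unit cells, with a constant factor to spare for each occupied cell that the path approaches.
\item Lemma~\ref{dv} proves the Donsker--Varadhan upper bound for that potential.
\item In Proposition~\ref{mgf}, a change of trap density turns the spare factor into $e^{\theta|W_t^C|}$ with $\theta>0$. Chebyshev's inequality then controls both tails.
\end{enumerate}
To my knowledge, Lemma~\ref{comp} and its use in step 3 are new. So are the speed $T$ for the upper tail in (a) for general shapes, the local large deviation principle in (b), and the stronger moment bound in (c). We neither use nor reprove the confinement theorem or the displacement bound \cite[Theorems 1 and 3]{F}, through which the volume was controlled there.

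Several ingredients are borrowed. The ball strategy for lower bounds is classical \cite{DV}. Writing $e^{-\beta|W_t^C|}$ as survival among extra traps, and the Chebyshev step, are from \cite{F}. Charging a fixed price for each approach to a trap is a standard device; see \cite{S98}. Eigenvalue bounds on blocks are standard in the theory of Lifshitz tails \cite{KM}. Truncating a function before applying Faber--Krahn appears in \cite{F2} and, together with boxes of low obstacle density, in \cite{DX,DFSX2}.

\subsection{Standard facts}

Besides elementary properties of Brownian motion, we use only the following facts. Here $\|\cdot\|_B$ is the norm of $L^2(B)$ and $\|\cdot\|$ is that of $L^2(\R^d)$.
\begin{enumerate}
\item[(F1)] \emph{Harnack.} If $h\ge0$ is harmonic in $B(x,2b)$ and $|y-x|\le b$, then $h(y)\ge2^{-d}h(x)$.
\item[(F2)] \emph{Poincar\'e.} If a smooth $\phi$ has mean $\bar\phi$ on a cube $B$ of side $L$, then $\|\phi-\bar\phi\|_B\le L\|\nabla\phi\|_B$.
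\item[(F3)] \emph{Faber--Krahn.} If $\psi$ is Lipschitz with compact support and $|\{\psi\ne0\}|\le x$, then $\frac12\|\nabla\psi\|^2\ge\Lambda(x)\|\psi\|^2$.
\item[(F4)] \emph{Feynman--Kac.} Let $D$ be bounded and open, and let $u\ge0$ be bounded and measurable. Let $\lambda$ be the infimum of $\frac12\|\nabla\phi\|^2+\int u\phi^2$ over $\phi\in C_c^\infty(D)$ with $\|\phi\|=1$. Then
\[
 E_0\Big[e^{-\int_0^{t+1}u(Z_s)ds};\,Z[0,t+1]\subset D\Big]\le|D|^{1/2}e^{-t\lambda}.
\]
Indeed, if $R_t$ is the Dirichlet semigroup with potential $u$, the left side is at most $\langle p_1(0,\cdot),R_t1_D\rangle$. Also $\|p_1(0,\cdot)\|\le1$, and $R_t$ has norm $e^{-t\lambda}$.
\item[(F5)] If $B$ is an open ball centred at $0$, then $P_0(Z[0,t]\subset B)\ge e^{-t\Lambda(|B|)}$. Indeed, the principal eigenfunction $\phi$ is largest at $0$, and $E_0[\phi(Z_t);Z[0,t]\subset B]=e^{-t\Lambda(|B|)}\phi(0)$.
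\end{enumerate}

\section{Comparison with a weak potential}

Fix $a>0$ such that $\overline B(0,a)$ contains $C$, the hard shapes, and the supports of the soft shapes. A \emph{cell} is a cube $z+[0,1)^d$ with $z\in\mathbb Z^d$. It is \emph{occupied} if it contains a centre. Let $U$ be the union of the occupied cells. Let $M_t$ be the number of occupied cells at distance at most $a$ from $Z[0,t]$.

\begin{lemma}\label{comp}
There are $\kappa>0$, $w>1$ and $A<\infty$, depending only on $d$, $a$ and the shapes, such that for every locally finite configuration of traps and every $t\ge0$,
\[
 E_0\big[w^{M_t}\Phi_t\big]\le A\,E_0\Big[\exp\Big(-\kappa\int_0^t1_U(Z_s)\,ds\Big)\Big].
\]
\end{lemma}

\begin{proof}
Let $F=\{x:\operatorname{dist}(x,U)\le a\}$. Every point of $F$ is within $a+\sqrt d$ of a centre. No constant below depends on the configuration.

\medskip\noindent
\emph{Step 1: a path started in $F$ may be killed, wherever it exits a large ball.}
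Consider first a single trap at the origin, and put $g_n(y)=E_y[1-\Phi_n]$. For some $n$, the function $g_n$ is not almost everywhere zero. For a hard shape this follows from nonpolarity and the Markov property at a small positive time. For a soft shape it follows from $\int E_y[\int_0^nV(Z_s)ds]\,dy=n\int V>0$. Now $g_{n+1}(x)\ge\int p_1(x,y)g_n(y)\,dy$, and the right side is positive and continuous in $x$.

There are finitely many shapes. Hence there are $s_0,\delta_0>0$ such that, in every configuration, $E_x[1-\Phi_{s_0}]\ge2\delta_0$ for all $x\in F$. Let $\tau'$ and $\tau$ be the first times at which $|Z_s-Z_0|$ equals $b$ and $2b$, where $b$ is so large that $P_0(\tau'\le s_0)\le\delta_0$. Then $E_x[1-\Phi_{\tau'}]\ge\delta_0$ for $x\in F$.

Let $x\in F$, and let $g\ge0$ be bounded and measurable. Let $h$ be the Poisson integral of $g$ in $B(x,2b)$. By the strong Markov property and (F1), with $\delta=2^{-d}\delta_0$,
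\begin{equation}\label{kill}
 E_x[(1-\Phi_\tau)g(Z_\tau)]\ge E_x[(1-\Phi_{\tau'})h(Z_{\tau'})]\ge\delta\,E_x[g(Z_\tau)].
\end{equation}

\medskip\noindent
\emph{Step 2: one excursion.}
The function $m(\kappa)=E_0[e^{\kappa\tau}]$ is finite and continuous near $0$, and $m(0)=1$. Put $q=1-\delta/2$, and choose $\kappa>0$ so small that
\[
 m(\kappa)\le2m(-\kappa),\qquad m(\kappa)-\delta\le q\,m(-\kappa).
\]
Define $f(s,x)=E_x[\exp(-\kappa\int_0^s1_U(Z_r)dr)]$ for $s\ge0$, and $f(s,x)=1$ for $s<0$. Since the potential is at most $\kappa$,
\begin{equation}\label{slow}
 f(s-r,y)\le e^{\kappa r}f(s,y)\qquad(r\ge0).
\end{equation}
Fix $x\in F$ and $s\ge0$, and put $\bar f=E_x[f(s,Z_\tau)]$. By spherical symmetry, $\tau$ and $Z_\tau$ are independent. Since $\int_0^s1_U(Z_r)dr\le\tau+\int_\tau^{\tau+s}1_U(Z_r)dr$, we obtain
\[
 f(s,x)\ge E_x[e^{-\kappa\tau}f(s,Z_\tau)]=m(-\kappa)\bar f .
\]
Now apply \eqref{slow} with $r=\tau$. For the second line below, use also $\Phi_\tau e^{\kappa\tau}\le e^{\kappa\tau}-(1-\Phi_\tau)$ and \eqref{kill} with $g=f(s,\cdot)$. This gives
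\begin{align}
 E_x[f(s-\tau,Z_\tau)]&\le m(\kappa)\bar f\le2f(s,x),\label{free}\\
 E_x[\Phi_\tau f(s-\tau,Z_\tau)]&\le(m(\kappa)-\delta)\bar f\le q\,f(s,x).\label{gain}
\end{align}

\medskip\noindent
\emph{Step 3: iteration.}
Set $\tau_0=0$ and, for $n\ge1$,
\[
 \sigma_n=\inf\{s\ge\tau_{n-1}:Z_s\in F\},\qquad
 \tau_n=\inf\{s\ge\sigma_n:|Z_s-Z_{\sigma_n}|=2b\}.
\]
Let $N=\#\{n\ge1:\sigma_n\le t\}$, which is finite by continuity of the path. Every visit to $F$ up to time $t$ falls in some $[\sigma_n,\tau_n)$ with $n\le N$. So every cell counted by $M_t$ is within $a+2b$ of one of $Z_{\sigma_1},\dots,Z_{\sigma_N}$. Therefore $M_t\le kN$ for a constant $k=k(d,a,b)$.

Put $G_s=f(t-s,Z_s)$, so that $G_s=1$ for $s\ge t$, and put $G_\infty=1$. At each stopping time $\sigma$, the strong Markov property gives
\[
 E_0\Big[e^{-\kappa\int_0^t1_U(Z_r)dr}\,\Big|\,\mathcal F_\sigma\Big]
 =e^{-\kappa\int_0^{\sigma\wedge t}1_U(Z_r)dr}\,G_\sigma .
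\]
The path avoids $U$ during $[\tau_n,\sigma_{n+1})$. Hence
\begin{equation}\label{mart}
 E_0[G_{\sigma_{n+1}}\mid\mathcal F_{\tau_n}]=G_{\tau_n}\qquad(n\ge0).
\end{equation}
Let $u_n=E_0[\Phi_{\sigma_n}G_{\sigma_n};\sigma_n\le t]$. By \eqref{mart} with $n=0$, both $u_1$ and $P_0(N=0)$ are at most $f(t,0)$. For $n\ge1$, apply \eqref{mart}, and then \eqref{gain} at time $\sigma_n$:
\[
 u_{n+1}\le E_0[\Phi_{\tau_n}G_{\sigma_{n+1}};\sigma_n\le t]
 =E_0[\Phi_{\tau_n}G_{\tau_n};\sigma_n\le t]\le q\,u_n .
\]
On $\{N=n\}$ we have $G_{\sigma_{n+1}}=1$. So \eqref{mart} and \eqref{free} give, in the same way,
\[
 E_0[\Phi_t;N=n]\le E_0[\Phi_{\sigma_n}G_{\sigma_{n+1}};\sigma_n\le t]\le2u_n\le2q^{n-1}f(t,0).
\]
Choose $w>1$ with $w^kq<1$. Multiplying by $w^{kn}$ and summing proves the lemma, with $A=1+2w^k/(1-w^kq)$.
\end{proof}

\section{Survival in the weak potential}

\begin{lemma}\label{dv}
Let $\beta,\kappa>0$. Suppose that under $\bP_\beta$ the cells are independently unoccupied with probability $e^{-\beta}$. Then
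\[
 \bE_\beta E_0\Big[\exp\Big(-\kappa\int_0^t1_U(Z_s)\,ds\Big)\Big]\le e^{-(c(\beta)+o(1))T}.
\]
\end{lemma}

\begin{proof}
Fix $\alpha\in(0,\beta)$. Let $L=\lceil(\log t)^2\rceil$ and $D=(-L\lceil t\rceil,L\lceil t\rceil)^d$. Up to a null set, $D$ is tiled by $(2\lceil t\rceil)^d$ cubic \emph{blocks} of side $L$, each a union of cells. Let $O$ be the union of those blocks that contain no occupied cell. By independence,
\begin{equation}\label{empty}
 \bE_\beta\big[e^{\alpha|O|}\big]\le\big(1+e^{-(\beta-\alpha)L^d}\big)^{(2\lceil t\rceil)^d}\longrightarrow1 .
\end{equation}
Put $y=|O|+1$ and $\cE(\phi)=\frac12\|\nabla\phi\|^2+\kappa\|\phi\|_U^2$. We claim that there are deterministic numbers $\gamma_t\to1$ such that, for large $t$ and in every configuration,
\begin{equation}\label{eig}
 t\,\cE(\phi)\ge\gamma_t\,c(\alpha)T-\alpha y
 \qquad\text{for all }\phi\in C_c^\infty(D)\text{ with }\|\phi\|=1 .
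\end{equation}
We will have $\gamma_t\le1$, so we may assume that $t\,\cE(\phi)\le c(\alpha)T$.

First we show that $\phi$ has little mass outside $O$. Let $B$ be a block containing an occupied cell $B'$, and let $\bar\phi$ be the mean of $\phi$ on $B$. By (F2), $|\bar\phi|=\|\bar\phi\|_{B'}\le\|\phi\|_{B'}+L\|\nabla\phi\|_B$. Using (F2) again,
\[
 \|\phi\|_B\le L\|\nabla\phi\|_B+L^{d/2}|\bar\phi|
 \le2L^{1+d/2}\big(\|\nabla\phi\|_B+\|\phi\|_{B'}\big).
\]
Square this and sum over all such blocks. With $A'=8\max(2,1/\kappa)$ we get
\[
 \|\phi\|_{O^c}^2\le A'L^{d+2}\cE(\phi)\le A'L^{d+2}c(\alpha)\,t^{-2/(d+2)}=:\eps^2 .
\]
Here $\eps>0$ is deterministic and tends to $0$. Take $t$ so large that $\eps<1/2$.

Next we truncate. Let $h=\sqrt{\eps/y}$ and $\psi=(|\phi|-h)_+$. Treating $O$ and $O^c$ separately,
\[
 |\{\psi\neq0\}|\le|O|+\eps^2/h^2\le(1+\eps)y,\qquad
 \big\||\phi|-\psi\big\|^2\le h^2|O|+\eps^2\le2\eps .
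\]
Hence (F3) gives
\[
 \cE(\phi)\ge\tfrac12\|\nabla\psi\|^2\ge\gamma_t\Lambda(y),
 \qquad\gamma_t:=(1+\eps)^{-2/d}\big(1-\sqrt{2\eps}\big)^2 .
\]
By the definition of $c$, we have $t\Lambda(y)=T\Lambda(y/T)\ge c(\alpha)T-\alpha y$. This proves \eqref{eig}.

Replacing the time $t$ by $t+1$ in the statement of the lemma costs at most a factor $e^\kappa$. For $t\ge1$, the probability of leaving $D$ by time $t+1$ is at most $2d\,e^{-t/4}$. By (F4) and \eqref{eig}, the quantity to be estimated is therefore at most
\[
 e^\kappa\Big(2d\,e^{-t/4}+|D|^{1/2}e^{-\gamma_tc(\alpha)T}\,\bE_\beta[e^{\alpha y}]\Big).
\]
By \eqref{empty}, this is $e^{-(c(\alpha)+o(1))T}$. Let $\alpha\uparrow\beta$.
\end{proof}

\section{Exponential moments of the volume}

\begin{proposition}\label{mgf}
For every trap model and every nonpolar compact $C$, there is $\theta_*\in(0,\rho]$ such that
\begin{equation}\label{main}
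 \E E_0\big[e^{\theta|W_t^C|}\Phi_t\big]\le e^{-(c(\rho-\theta)+o(1))T}
 \qquad\text{for every }\theta<\theta_* .
\end{equation}
If all traps are hard with shape $K$, and $C\subset-K$, then one can take $\theta_*=\rho$.
\end{proposition}

\begin{proof}
\emph{Small $\theta\ge0$.} In each occupied cell keep one trap, chosen uniformly at random, and delete the others. This can only increase $\Phi_t$. The cells remain independent. Each is unoccupied with probability $e^{-\rho}$, and otherwise holds one trap whose shape and relative position have some law $\pi$. Call this law of the environment $\bP_\rho$. Define $\bP_\beta$ in the same way, with the same $\pi$ and with $e^{-\beta}$ in place of $e^{-\rho}$.

Fix the path, and let $\mathcal A$ be the finite set of cells at distance at most $a$ from $Z[0,t]$. Then $|W_t^C|\le\#\mathcal A$, and $\Phi_t$ depends only on the contents of the cells of $\mathcal A$. Exactly $M_t$ of these cells are occupied. For $0\le\theta<\rho$, the density of $\bP_\rho$ with respect to $\bP_{\rho-\theta}$ on these cells is
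\[
 e^{-\theta(\#\mathcal A-M_t)}\Big(\frac{1-e^{-\rho}}{1-e^{\theta-\rho}}\Big)^{M_t}
 =e^{-\theta\#\mathcal A}\,w_\theta^{M_t},
 \qquad w_\theta:=\frac{e^\rho-1}{e^{\rho-\theta}-1}.
\]
Integrating over the path, we conclude that
\[
 \E E_0\big[e^{\theta|W_t^C|}\Phi_t\big]
 \le E_0\bE_\rho\big[e^{\theta\#\mathcal A}\Phi_t\big]
 =\bE_{\rho-\theta}E_0\big[w_\theta^{M_t}\Phi_t\big].
\]
Since $w_\theta\to1$ as $\theta\to0$, there is $\theta_*\in(0,\rho)$ such that $w_\theta\le w$ for $0\le\theta<\theta_*$, with $w$ from Lemma~\ref{comp}. For these $\theta$, Lemmas~\ref{comp} and~\ref{dv} give \eqref{main}. In particular, taking $\theta=0$,
\begin{equation}\label{surv}
 S_t\le e^{-(c(\rho)+o(1))T}\qquad\text{for every trap model.}
\end{equation}

\emph{Negative $\theta$.} A given path avoids a Poisson family of hard traps of shape $-C$ and intensity $\beta$ with probability $e^{-\beta|W_t^C|}$. So for $\theta<0$, the left side of \eqref{main} is the survival probability after adding such a family with $\beta=-\theta$. Apply \eqref{surv} to the enlarged model.

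\emph{Hard traps with $C\subset-K$.} For $0\le\theta<\rho$ we have $e^{\theta|W_t^C|}\,\E[\Phi_t]\le e^{-(\rho-\theta)|W_t^{-K}|}$. Apply \eqref{surv} to traps of shape $K$ and intensity $\rho-\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

Write $v_0=v(\rho)$, $\widetilde Q_t=S_tQ_t$ and $J(x)=\rho x+\Lambda(x)$. The function $J$ is strictly decreasing on $(0,v_0]$ and strictly increasing on $[v_0,\infty)$, and $J(v_0)=c(\rho)$. Put $x_*=v(\rho-\theta_*)>v_0$, with the convention $v(0)=\infty$.

\medskip\noindent
\emph{Tail bounds.} Given $x>0$, choose $\beta$ with $v(\beta)=x$, and put $\theta=\rho-\beta$. Then $c(\beta)=\beta x+\Lambda(x)$, so
\[
 \theta x+c(\rho-\theta)=J(x).
\]
If $x\le v_0$ then $\theta\le0$, and if $v_0\le x<x_*$ then $0\le\theta<\theta_*$. Chebyshev's inequality and \eqref{main} give
\begin{equation}\label{tails}
\begin{aligned}
 \widetilde Q_t(Y_t\le x)&\le e^{-(J(x)+o(1))T}&&\text{for }0<x\le v_0,\\
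 \widetilde Q_t(Y_t\ge x)&\le e^{-(J(x)+o(1))T}&&\text{for }v_0\le x<x_* .
\end{aligned}
\end{equation}
With the same $\beta$, apply \eqref{surv} to hard traps of shape $-C$ and intensity $\beta$. For every $x>0$ this gives
\begin{equation}\label{notraps}
 P_0(Y_t\le x)\le e^{\beta xT}E_0\big[e^{-\beta|W_t^C|}\big]\le e^{-(\Lambda(x)+o(1))T}.
\end{equation}

\medskip\noindent
\emph{Local lower bound.} Let $0<\eps<x$, and let $B$ be the open ball of volume $xT$ centred at $0$. Since $\Lambda(x-\eps)>\Lambda(x)$, (F5) and \eqref{notraps} show that for large $t$,
\[
 P_0\big(Z[0,t]\subset B,\ Y_t>x-\eps\big)
 \ge e^{-\Lambda(x)T}-P_0(Y_t\le x-\eps)\ge\tfrac12e^{-\Lambda(x)T}.
\]
The $a$-neighbourhood of $B$ has volume $(x+o(1))T$. If the path stays in $B$, this neighbourhood contains $W_t^C$. If in addition it contains no centre, then $\Phi_t=1$. It contains no centre with probability $e^{-\rho(x+o(1))T}$. Therefore
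\begin{equation}\label{lower}
 \widetilde Q_t(|Y_t-x|<\eps)\ge e^{-(J(x)+o(1))T}.
\end{equation}
Taking $x=v_0$ and using \eqref{surv}, we get $S_t=e^{-(c(\rho)+o(1))T}$. Thus \eqref{tails} and \eqref{lower} hold with $Q_t$ and $I$ in place of $\widetilde Q_t$ and $J$.

\medskip\noindent
\emph{Part (a).} This follows from \eqref{tails}, because $x_*>v_0$ and $I(x)>0$ for $x\ne v_0$.

\medskip\noindent
\emph{Part (b).} The lower bound follows from \eqref{lower} at each $x\in\Gamma^\circ$. For the upper bound, let $\Gamma\subset(0,x_*)$, and put $x_-=\sup(\Gamma\cap(0,v_0])$ and $x_+=\inf(\Gamma\cap[v_0,x_*))$. Then
\[
 Q_t(Y_t\in\Gamma)\le Q_t(Y_t\le x_-)+Q_t(Y_t\ge x_+),
\]
where a term is omitted if the corresponding part of $\Gamma$ is empty. The points $x_\pm$ belong to $\overline\Gamma$, so \eqref{tails} gives the upper bound. For hard traps with $C\subset-K$ we have $\theta_*=\rho$, hence $x_*=\infty$.

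\medskip\noindent
\emph{Part (c).} Fix $\theta\in(0,\theta_*)$. By \eqref{main} and the asymptotics of $S_t$, we have $Q_t[e^{\theta TY_t}]\le e^{c(\rho)T}$ for large $t$. Once also $\theta T\ge\eta$, Jensen's inequality gives
\[
 Q_t[e^{\eta Y_t}]\le Q_t[e^{\theta TY_t}]^{\eta/(\theta T)}\le e^{\eta c(\rho)/\theta}.
\]
So every positive power of $Y_t$ is uniformly integrable for large $t$, and (a) gives the convergence of the moments.\qed

\begin{thebibliography}{99}

\bibitem{BC} N.~Berestycki and R.~Cerf, The random walk penalised by its range in dimensions $d\ge3$, arXiv:1811.04700.

\bibitem{DFSX1} J.~Ding, R.~Fukushima, R.~Sun and C.~Xu, Geometry of the random walk range conditioned on survival among Bernoulli obstacles, arXiv:1806.08319.

\bibitem{DFSX2} J.~Ding, R.~Fukushima, R.~Sun and C.~Xu, Biased random walk conditioned on survival among Bernoulli obstacles: subcritical phase, arXiv:1904.07433.

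\bibitem{DX} J.~Ding and C.~Xu, Localization for random walks among random obstacles in a single Euclidean ball, arXiv:1807.08168.

\bibitem{DV} M.~D.~Donsker and S.~R.~S.~Varadhan, Asymptotics for the Wiener sausage, \emph{Comm. Pure Appl. Math.} 28 (1975), 525--565.

\bibitem{F} R.~Fukushima, Asymptotics for the Wiener sausage among Poissonian obstacles, arXiv:0709.1751.

\bibitem{F2} R.~Fukushima, Replica overlap and covering time for the Wiener sausages among Poissonian obstacles, \emph{J. Math. Kyoto Univ.} 48 (2008), 455--470.

\bibitem{KM} W.~Kirsch and F.~Martinelli, Large deviations and Lifshitz singularity of the integrated density of states of random Hamiltonians, \emph{Comm. Math. Phys.} 89 (1983), 27--40.

\bibitem{P} T.~Povel, Confinement of Brownian motion among Poissonian obstacles in $\mathbf R^d$, $d\ge3$, \emph{Probab. Theory Related Fields} 114 (1999), 177--205.

\bibitem{S91} A.-S.~Sznitman, On the confinement property of two-dimensional Brownian motion among Poissonian obstacles, \emph{Comm. Pure Appl. Math.} 44 (1991), 1137--1170.

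\bibitem{S98} A.-S.~Sznitman, \emph{Brownian Motion, Obstacles and Random Media}, Springer, Berlin, 1998.

\end{thebibliography}
\end{document}
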